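\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ss}{S^{0,0}}
\newcommand{\Ct}{C\tau}
\newcommand{\piss}{\pi_{\ast,\ast}}
\newcommand{\SptC}{\mathbf{Spt}_{\C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A short proof that the motivic cofiber of $\tau$ is $E_\infty$}
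\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over $\Spec\C$, the 2-completed motivic sphere has a self-map $\tau$ of bidegree $(0,-1)$. Gheorghe proved that its cofiber $\Ct$ has a unique $E_\infty$ ring structure. We give a short proof of this theorem. The homotopy of $\Ct$ lies in non-negative weights, while every cell of a smash power of $\Ct$ other than the bottom one has negative weight. The unit-preserving operations on $\Ct$ therefore form an operad with contractible spaces, which gives existence and uniqueness at once. The only motivic inputs are those behind the Adams spectral sequence that defines $\tau$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Setting}

By work of Voevodsky, the mod 2 motivic Eilenberg--Mac Lane spectrum $H$ over $\Spec\C$ has coefficients $\piss H\cong\F_2[\tau]$. The class $\tau$ survives the motivic Adams spectral sequence, and so lifts to the homotopy of the 2-completed sphere $\Ss$. Working in modules over $\Ss$, we obtain a cofiber sequence
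\begin{equation}\label{eq:cofiber}
S^{0,-1}\stackrel{\tau}{\lto}\Ss\stackrel{i}{\lto}\Ct\lto S^{1,-1}.
\end{equation}
The purpose of this paper is to give a simpler proof of the main theorem of \cite{Ghe}, in the following precise form.

\begin{thm}[Gheorghe]\label{thm:main}
The spectrum $\Ct$ has a unique $E_\infty$ ring structure. More precisely:
\begin{enumerate}
\item the space of $E_\infty$ ring structures on $\Ct$ with unit $i$ is contractible;
\item the space of all $E_\infty$ rings whose underlying object is equivalent to $\Ct$ is contractible.
\end{enumerate}
\end{thm}

Here an $E_\infty$ ring is a commutative algebra in the sense of \cite{HA}. In \cite{Ghe} the same notion is expressed by the action of an $E_\infty$ operad in simplicial sets, and Remark \ref{rem:pointset} gives the argument in that language as well.

The proof compares two signs. The generators of the dual Steenrod algebra have non-negative weight, and this forces $\pi_{s,w}\Ct=0$ for $w<0$. The cells of $(\Ct)^{\wedge k}$ above the bottom one have negative weight. A map $(\Ct)^{\wedge k}\to\Ct$ is therefore determined, up to contractible choice, by its restriction to the bottom cell. The maps that restrict to $i$ thus form an operad with contractible spaces. This is an $E_\infty$ operad, and it acts on $\Ct$ by construction.

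Several proofs are already known. Gheorghe starts from Isaksen's identification of $\piss\Ct$ with the classical Adams--Novikov $E_2$-page \cite{Isa}. He builds a homotopy commutative and associative multiplication by hand, and then applies a motivic version of Robinson's obstruction theory \cite{Rob}. Pstr\k{a}gowski \cite{Pst} and Gheorghe--Isaksen--Krause--Ricka \cite{GIKR} construct topological models of the cellular 2-complete category. The ring structure is easy to see in these models, and the work lies in the comparison theorem. Bachmann--Kong--Wang--Xu \cite{BKWX} obtain it from the truncation of the sphere in their Chow $t$-structure. Their deduction is short, but it rests on a computation of the homotopy of Chow truncations by means of algebraic cobordism. There is also a general obstruction theory for $E_n$ structures on cofibers, due to Burklund \cite{Bur}.

The proof given here needs no obstruction theory, $t$-structure or comparison of categories, and it uses neither algebraic cobordism nor the Adams--Novikov spectral sequence. Its motivic inputs are the three facts listed in Section \ref{sec:inputs}, none of which mentions $\Ct$.

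Each half of the argument has a precedent. The vanishing in negative weights is a small part of what follows from Isaksen's computation (see \cite{GI}), and it is closely related to Levine's comparison theorem \cite{Lev}. The formal half is a case of the rigidity criterion of Davis and Lawson \cite{DL}, and the operad that appears is the reduced endomorphism operad of Schlank and Yanovski \cite{SY}. Our contribution is to notice that this criterion applies to $\Ct$ because of weights alone, and that the weights can be read off from the Steenrod algebra. We prove both halves in full.

The same argument handles the cofibers $C\tau^n$ of the powers of $\tau$. These were out of reach of the method of \cite{Ghe}, although their ring structures can now also be obtained from the models mentioned above.

\begin{cor}\label{cor:tower}
Theorem \ref{thm:main} holds for $C\tau^n$ for every $n\geq1$. Moreover, the tower $\cdots\to C\tau^3\to C\tau^2\to\Ct$ under $\Ss$ lifts uniquely to a tower of $E_\infty$ rings.
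\end{cor}

We do not revisit the consequences that \cite{Ghe} draws from Theorem \ref{thm:main}, such as the multiplicativity of the isomorphism $\piss\Ct\cong\Ext_{BP_\ast BP}(BP_\ast,BP_\ast)$. By uniqueness, they apply to the structure constructed here.

\subsection{The Choice of Prime}

We write everything at the prime 2. The facts of Section \ref{sec:inputs} also hold at odd primes, with \cite{Voe11} for the coefficients, and the proofs are then unchanged.

\subsection{Organization} \mbox{}

\noindent\textbf{Section \ref{sec:background}.} We fix notation, state the results that we quote, and show that $\Ct$ has no homotopy in negative weights.

\smallskip

\noindent\textbf{Section \ref{sec:Einfty}.} We prove the rigidity criterion and apply it to $\Ct$, and then to the tower of the $C\tau^n$.

\section{Notation and Background on $\Ct$}\label{sec:background}

\subsection{Motivic Spectra over $\Spec\C$}

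As in \cite{Ghe}, we let $\Ss$ be the 2-completed motivic sphere and work in the symmetric monoidal stable $\infty$-category $\SptC$ of modules over it. The sphere $S^{s,w}$ has \emph{stem} $s$ and \emph{weight} $w$, and $\pi_{s,w}Y=[S^{s,w},Y]$. The spheres are compact, so $\pi_{s,w}$ commutes with wedges.

We write $\Map$ for mapping spaces and $\map$ for ordinary mapping spectra. Thus $\pi_s\map(S^{0,w},Y)=\pi_{s,w}Y$, and $Y$ has no homotopy in weight $w$ exactly when $\map(S^{0,w},Y)\simeq0$.

\subsection{The Steenrod Algebra and the Adams Resolution}\label{sec:inputs}

The motivic Eilenberg--Mac Lane spectrum $H=H\F_2$ is a 2-complete $E_\infty$ ring, hence an algebra over $\Ss$. The completion map of the sphere is a mod 2 equivalence, so it is an $H$-equivalence. The smash powers of $H$ are therefore the same over the completed and the uncompleted sphere. We quote three facts.

\begin{enumerate}
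\item[(A)] We have $\piss H\cong\F_2[\tau]$ with $|\tau|=(0,-1)$ \cite{Voe03a}.
\item[(B)] There is an equivalence of $H$-modules $H\wedge H\simeq\bigvee_\alpha\Sigma^{a_\alpha,b_\alpha}H$ in which every $b_\alpha\geq0$. The pairs $(a_\alpha,b_\alpha)$ are the bidegrees of the admissible monomials in the Steenrod operations. This is due to Voevodsky \cite{Voe03b,Voe10}, and is stated in this form in \cite[Theorem 1.1(3)]{HKOst}.
\item[(C)] The map $\Ss\to\Tot\big(H^{\wedge(\bullet+1)}\big)$ to the $H$-nilpotent completion is an isomorphism on $\piss$ \cite[Theorem 1]{HKO}.
\end{enumerate}

These are the facts used to set up the motivic Adams spectral sequence and to identify its target \cite{DI,HKO}. It produces the map $\tau\colon S^{0,-1}\to\Ss$. All we need to know about this map is that its image in $\piss H$ is the generator in (A).

\subsection{The Spectrum $\Ct$ in Negative Weights}

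Define $\Ct$ by the cofiber sequence \eqref{eq:cofiber}.

\begin{lemma}\label{lem:vanishing}
The group $\pi_{s,w}\Ct$ is zero whenever $w<0$.
\end{lemma}

\begin{proof}
By (A), multiplication by $\tau$ is injective on $\piss H$, so $\piss(H\wedge\Ct)$ is a single $\F_2$ in bidegree $(0,0)$. By (B) and induction on $k$, the spectrum $H^{\wedge(k+1)}\wedge\Ct$ is a wedge of spectra $\Sigma^{a,b}(H\wedge\Ct)$ with $b\geq0$. It therefore has no homotopy in negative weights.

The functor $-\wedge\Ct$ is the cofiber of $\tau\colon\Sigma^{0,-1}\to\id$, so it preserves limits and $\piss$-isomorphisms. For $w<0$, fact (C) now gives
\[
\map(S^{0,w},\Ct)\simeq\Tot\,\map\big(S^{0,w},H^{\wedge(\bullet+1)}\wedge\Ct\big)\simeq0.\qedhere
\]
\end{proof}

\section{The $E_\infty$ Ring Structure on $\Ct$}\label{sec:Einfty}

\subsection{Rigid Maps and $E_\infty$ Operads}

Let $\cC$ be any symmetric monoidal $\infty$-category, with product $\wedge$ and unit $S$. The space of $E_\infty$ structures on an object $X$ with unit $i\colon S\to X$ is the fiber over $(X,i)$ of the forgetful functor $\CAlg(\cC)\to\cC_{S/}$. The following terminology is taken from \cite{DL}.

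\begin{defn}
A map $i\colon S\to X$ is \emph{rigid} if restriction along $i^{\wedge k}$ is an equivalence
\[
\Map(X^{\wedge k},X)\stackrel{\simeq}{\lto}\Map(S,X)
\]
for every $k\geq0$.
\end{defn}

\begin{lemma}\label{lem:rigid}
Suppose that $i\colon S\to X$ is rigid. Then:
\begin{enumerate}
\item the space of $E_\infty$ structures on $X$ with unit $i$ is contractible;
\item the space of $E_\infty$ algebras whose underlying object is equivalent to $X$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The objects under $S$ form an $\infty$-operad $\cC_\ast$. An operation from $(X_1,i_1),\dots,(X_k,i_k)$ to $(Y,j)$ is a map $X_1\wedge\cdots\wedge X_k\to Y$ together with a homotopy from its restriction along $i_1\wedge\cdots\wedge i_k$ to $j$. Regarding an algebra as an object under $S$ by means of its unit gives an equivalence $\CAlg(\cC)\simeq\CAlg(\cC_\ast)$ \cite[Proposition 2.3.1.11]{HA}.

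Let $\cP\subseteq\cC_\ast$ be the full suboperad on the objects equivalent to $(X,i)$. Its space of $k$-ary operations is the fiber over $i$ of the map $\Map(X^{\wedge k},X)\to\Map(S,X)$, which is contractible by rigidity. Hence $\cP$ is equivalent to the commutative operad, which is the terminal $\infty$-operad. It follows that $\CAlg(\cP)$ and the underlying $\infty$-category of $\cP$ are both contractible. The space in (1) is the fiber of the forgetful functor between them, so it is contractible too.

(2) Let $(\mu,u)$ be the multiplication and unit of an arbitrary $E_\infty$ structure on $X$. It suffices to show that $(X,u)\simeq(X,i)$, for then the space in (2) is $\CAlg(\cP)$. By rigidity for $k=1$, composition with $i$ is a bijection $[X,X]\to[S,X]$. In particular, every self-map $h$ of $X$ is multiplication by $hi$ in the commutative structure from (1), so any two self-maps commute up to homotopy.

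Write $u=fi$, and put $g=\mu\circ(i\wedge\id)\colon X\to X$. Since $u$ is a unit for $\mu$, we have $gfi=gu=i$. Hence $gf=\id$, and so also $fg=\id$. Thus $f$ is an equivalence $(X,i)\simeq(X,u)$.
\end{proof}

\subsection{The Ring Structure on $\Ct$}

\begin{prop}\label{prop:Ctrigid}
The map $i\colon\Ss\to\Ct$ is rigid.
\end{prop}

\begin{proof}
Factor $i^{\wedge k}$ as the composite
\[
\Ss\lto\Ct\lto(\Ct)^{\wedge2}\lto\cdots\lto(\Ct)^{\wedge k}
\]
of the maps $\id\wedge\,i$. By \eqref{eq:cofiber}, their cofibers are the spectra $\Sigma^{1,-1}(\Ct)^{\wedge j}$ for $0\leq j<k$. Each of these is built by finitely many cofiber sequences from spheres $S^{r,-r}$ with $r\geq1$. By Lemma \ref{lem:vanishing}, the functor $\map(-,\Ct)$ vanishes on all such spheres. It therefore sends each map in the factorization to an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Proposition \ref{prop:Ctrigid} with Lemma \ref{lem:rigid}.
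\end{proof}

The next two remarks compare conventions and are not used in the proof.

\begin{remark}\label{rem:completion}
The spectrum $\Ct$ is 2-complete, and the completion map of the sphere is a mod 2 equivalence. So the spaces $\Map((\Ct)^{\wedge k},\Ct)$ are the same whether they are formed in $\Ss$-modules, in 2-complete motivic spectra, or in all motivic spectra. The unit of $\Ct$ is thus rigid in each of these categories, and Theorem \ref{thm:main} holds in each of them.
\end{remark}

\begin{remark}\label{rem:pointset}
In the language of simplicial operads, the structure can be written down explicitly. Take a simplicial symmetric monoidal model category of motivic spectra with cofibrant unit $S$, such as that of \cite{Jar}. Represent $i$ by a cofibration $S\to X$ with $X$ fibrant. Each $i^{\wedge k}$ is then a cofibration, so $\Map(X^{\wedge k},X)\to\Map(S,X)$ is a Kan fibration, and it is trivial by rigidity. Its strict fibers
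\[
P(k)=\{\,f\in\Map(X^{\wedge k},X)\;:\;f\circ i^{\wedge k}=i\,\}
\]
are contractible Kan complexes. The defining equation is preserved by composition and by permutations, so they form a suboperad $P$ of the endomorphism operad of $X$. The product of $P$ with the Barratt--Eccles operad is an $E_\infty$ operad acting on $X$.

Now let $\Theta$ be any operad with $\Theta(0)=\ast$. Feeding the constant into every input of an operation returns the constant, so an action of $\Theta$ on $X$ with unit $i$ is exactly a map $\Theta\to P$. The map from $P$ to the terminal operad is a trivial fibration. If $\Theta$ is cofibrant among such operads, the space of these actions is therefore contractible.

The operad used in \cite{Ghe} has no nullary operations, so that the unit is only required up to homotopy. This gives the same notion, because a non-unital $E_\infty$ algebra with a homotopy unit is unital in an essentially unique way \cite[Section 5.4.4]{HA}.
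\end{remark}

\subsection{The Ring Structure on $C\tau^n$}

\begin{proof}[Proof of Corollary \ref{cor:tower}]
The spectrum $C\tau^n$ is built from the spectra $\Sigma^{0,-j}\Ct$ with $0\leq j<n$. By Lemma \ref{lem:vanishing}, it has no homotopy in weights $w\leq-n$. The cofiber of $\Ss\to C\tau^m$ is $S^{1,-m}$, so the proof of Proposition \ref{prop:Ctrigid} shows that
\begin{equation}\label{eq:mn}
\Map\big((C\tau^m)^{\wedge k},C\tau^n\big)\lto\Map(\Ss,C\tau^n)
\end{equation}
is an equivalence for all $m\geq n$ and $k\geq0$. The case $m=n$ says that $\Ss\to C\tau^n$ is rigid, and Lemma \ref{lem:rigid} gives the first claim.

For the second claim, consider towers in $\SptC$ with the levelwise smash product. The commutative algebras in this category are the towers of $E_\infty$ rings. The space of maps between two towers $U$ and $T$ is the limit of the spaces $\Map(U_m,T_n)$ over the pairs $m\geq n$. By \eqref{eq:mn}, the map from the constant tower $\Ss$ to the tower of the $C\tau^n$ is rigid, and Lemma \ref{lem:rigid} applies again.
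\end{proof}

\end{document}
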